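# The quasi-condensate of integrable turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the focusing nonlinear Schrödinger (NLS) equation we study analytically the soliton condensate, the standard model of the stationary integrable turbulence produced by noise-induced modulation instability (MI). Simulations of this turbulence show a strong accumulation of wave action near $k=0$. They were fitted by a spectrum $|k|^{-2/3}$ and a correlation function $1/|x|$.

We prove that in the soliton condensate the correlation function decays as $A|x|^{-1/2}$ and the spectrum diverges as $A(2\pi|k|)^{-1/2}$, with one constant $A>0$. The field is represented through a Brownian motion on which spatial translations act by random rotations. The exponent is twice the lowest relevant eigenvalue, $1/4$, of a diffusion on $SU(2)\times SU(2)$. Convergence of the MI itself to the soliton condensate is not proved here.

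## I. Introduction.

Arbitrarily weak noise destroys a plane wave in a focusing medium, and the turbulence that replaces it has been observed in optical fibers [2]. The coherence that survives is recorded in the spectrum at small wavenumbers. We study it for the NLS equation
$$iq_t+q_{xx}+2|q|^2q=0,\tag{1}$$
whose solution $q=e^{2it}$ is unstable at $|k|<2$. The field of Ref. [1] is $\Psi=e^{-it}q(x/\sqrt2,t/2)$, and this rescaling does not affect exponents. With $E$ the ensemble average, the correlation function and the wave-action spectrum of a stationary state are
$$g(x)=E\,q(x,t)\bar q(0,t)=\int I(k)e^{ikx}\,dk .\tag{2}$$

Agafontsev and Zakharov [1] found numerically that the MI leads to a stationary state with Rayleigh statistics and a "quasi-condensate" of long waves holding about 40% of the wave action. They measured the spectral exponent $0.659$ at $|k|\le0.15$, the exponent $0.474$ at $0.4\le|k|\le1$, and a decay of $g$ close to $1/|x|$. They conjectured that the two power laws eventually merge.

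Gelash et al. [3] reproduced this state with random-phase bound states of solitons. El and Tovbis [4] identified it as the soliton condensate, a thermodynamic limit of finite-gap solutions; see also [5]. Analytical progress has since concerned one-point statistics, namely the kurtosis [6] and the intensity distribution of bound state gases [7]. Congy and El [7] name the correlation function and the spectrum as the next problem. We know of no earlier derivation of their infrared behavior.

A *finite-gap gas* is the uniform distribution on the isospectral torus of a finite-gap solution of Eq. (1). Its averaged densities and fluxes are the coefficients of series $\Omega_j^{(N)}(\lambda)=\lambda^j+O(\lambda^{-1})$, one for each flow of the NLS hierarchy (Section III). Put
$$p=\sqrt{\lambda^2+1},\qquad \Omega_j=\text{polynomial part in }p\text{ of }(p^2-1)^{j/2}.\tag{3}$$
These functions are real on $\mathbb R\cup[-i,i]$. The quasi-momentum $\Omega_1=p$ is that of the plane wave and gives the Weyl density of states, while $\Omega_2=\lambda^2$ says that the solitons are at rest. We define the condensate limit by imposing these relations on all flows:
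$$\Omega^{(N)}_j\to\Omega_j\quad\text{coefficientwise, for every }j.\tag{4}$$

**Theorem.** *Finite-gap gases satisfying (4) converge in law, as smooth functions of $x$, to a stationary field that does not depend on the sequence. Their correlation functions converge to its correlation function $g$. Its spectrum has a density $I(k)$, and there is a constant $A>0$ such that*
$$g(x)=\frac{A+o(1)}{|x|^{1/2}}\quad(|x|\to\infty),\qquad I(k)=\frac{A+o(1)}{\sqrt{2\pi|k|}}\quad(k\to0).\tag{5}$$

Thus neither $|k|^{-2/3}$ nor $1/|x|$ is an asymptotic law of the soliton condensate. The only possible common exponent in the conjecture of [1] is $1/2$. That the MI converges to the soliton condensate is the numerically supported hypothesis of [3, 4], and we do not prove it.

Section II develops the tools, and Section III constructs the limit state. Section IV proves Eq. (5), and Section V concludes. Two decorrelation lemmas are proved in the Appendices.

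## II. Analytical methods.

We put $\mathbf i=i\sigma_2$, $\mathbf j=i\sigma_1$, $\mathbf k=i\sigma_3$, and regard $\mathfrak{su}(2)=\mathbb R^3$ and $SU(2)$ as the imaginary and the unit quaternions. The symbol $\|\cdot\|_r$ is the probabilistic $L^r$ norm.

Let $\beta_s$ be a Brownian motion in $\mathbb R^3$ with variance $s/8$ per component and filtration $\mathcal F_s$. The parameter $s$ is unrelated to the time $t$. Consider the Stratonovich equation
$$dW_s(p)=z^{-1}d\beta_s\circ W_s(p),\qquad W_0=1,\qquad z=\sqrt{p^2-s}\sim p .\tag{6}$$
Loewner evolutions of this kind, coupled to $SU(2)$, appear in conformal field theory [8].

The matrix $W_s$ is analytic outside the cut $[-\sqrt s,\sqrt s]$. It has unit determinant, is unitary for real $p$, and equals $1+\beta_s/p+O(p^{-2})$. By Itô's formula, $\mathcal N=\frac12\operatorname{tr}W^*W$ has drift $\frac32\mathcal N\,dT$ and quadratic variation $(\mathcal N^2-1)\,dT$, where
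$$dT=\tfrac12(\operatorname{Im}z^{-1})^2ds=\tfrac12\,d\log|z\operatorname{Im}z|.$$
Hence $E\mathcal N^r\le e^{(r+r^2/2)T}$ for $r\ge1$. Since $\operatorname{Im}z^2=\operatorname{Im}p^2$, we obtain
$$|W^{\pm1}|^2\le2\mathcal N,\qquad\|\mathcal N\|_r\le\left|\frac{z\operatorname{Im}z}{p\operatorname{Im}p}\right|^{\frac12+\frac r4}\le\left|\frac{z}{\operatorname{Re}z}\right|^{\frac12+\frac r4}.\tag{7}$$

A *loop* is a smooth map $\mathbb R\setminus\{0\}\to SU(2)$. Loops form a group $\mathcal G$, with the topology of locally uniform convergence of all derivatives. We first apply the dressing method to loops that extend to entire functions.

**Lemma 1.** *For an entire loop $a$ there is a unique factorization*
$$W'_s(p)\,a(p)=a_s(z)\,W_s(p),\tag{8}$$
*with $a_s$ an entire loop, $W'_s$ analytic outside the cut, and $W'_s(\infty)=1$. The matrix $W'$ solves Eq. (6) driven by the Brownian motion*
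$$\beta'=\beta^a=\int R_s(a)\,d\beta_s\quad\text{(Itô)},\qquad R_s(a)=\operatorname{Ad}a_s(0)\in SO(3).\tag{9}$$

*Proof.* Consider $J=W_sa^{-1}$ on a large circle in the $z$ plane. If its partial indices were nonzero, there would be a nonzero row $v$, analytic inside, with $vJ$ analytic outside and vanishing at infinity. Since $J(z)J(\bar z)^*=1$, the function $v(z)v(\bar z)^*$ would extend to an entire function vanishing at infinity. This forces $v=0$, by the usual vanishing argument [9].

So the Birkhoff factorization $J=a_s^{-1}W'_s$ exists and is unique. Its factors continue to the stated domains because $J$ does. They depend analytically on $J$ [10], and so they are semimartingales.

Let $d_p=d-(ds/2z)\partial_z$ be the Stratonovich differential at fixed $p$. Then
$$d_pW'\,W'^{-1}=d_pa_s\,a_s^{-1}+z^{-1}\operatorname{Ad}a_s\circ d\beta .$$
The left side is analytic outside the circle and vanishes at infinity. The right side is analytic inside, except for a simple pole at $z=0$. Write $a_s=\sum a^{(j)}z^j$ and $\eta=a^{(1)}(a^{(0)})^{-1}$. Both sides equal $z^{-1}d\beta'$ with $d\beta'=R_s\circ d\beta-\frac12\eta\,ds$, and
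$$da^{(j)}=d\beta'\circ a^{(j+1)}-a^{(j+1)}\circ d\beta+\tfrac{j+2}{2}\,a^{(j+2)}ds .\tag{10}$$

The martingale part of $da^{(0)}(a^{(0)})^{-1}$ is therefore $[d\beta',\eta]$. The Itô correction in $R_s\circ d\beta$ is $\frac12[[d\beta',\eta],d\beta']=\frac12\eta\,ds$, because the variance is $1/8$. It cancels the drift. This proves (9), and $\beta'$ is Brownian by Lévy's theorem. ∎

Uniqueness of the factorization gives
$$\beta^{ha}=(\beta^a)^h,\qquad R_s(ha;\beta)=R_s(h;\beta^a)\,R_s(a;\beta).\tag{11}$$
It also gives the Markov property: after the moment $s$, the process continues as the one started from the loop $a_s$. By Brownian scaling, $R_s(a)$ has the law of $R_1(a(\sqrt s\,\cdot))$.

We need continuity in $a$ that is insensitive to the behavior at $p=0$. Fix a large integer $m$ and put
$$[f]_j=\|f(2^{-j}\cdot)\|_{C^m(1/2\le|p|\le1)},\qquad\delta(a)=\inf_{n\ge1}\Big\{2^{-n/4}+\sum_{j=0}^n2^{-j/4}[a-1]_j\Big\}.$$

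**Lemma 2.** *For $s,s'\in[1/2,1]$,*
$$\begin{gathered}\|a_s(0)-1\|_{3/2}\le C\delta(a),\qquad\|a_s(0)-a_{s'}(0)\|_{3/2}\le C\delta(a)|s-s'|^{1/2},\\ \|a_s(0)-a_{s'}(0)\|_{12}\le C[a]_0|s-s'|^{1/2}.\end{gathered}\tag{12}$$

*Proof.* Define, with a contour around the cut,
$$\mathcal K_s[f]=\frac1{2\pi i}\oint W'_s\,f\,W_s^{-1}\frac{p\,dp}{p^2-s}.$$
Here $p\,dp/(p^2-s)=dz/z$, and an even polynomial $\chi(p)$ is a polynomial in $z$. Hence
$$\mathcal K_s[1]=1,\qquad\mathcal K_s[\chi a]=\chi(\sqrt s)\,a_s(0).\tag{13}$$

By Stokes' formula, $\mathcal K_s[f]$ is an area integral involving $\bar\partial\tilde f$. Here $\tilde f$ is a compactly supported almost analytic extension, with $|\bar\partial\tilde f|\le C\|f\|_{C^m}|\operatorname{Im}p|^{m-1}$. Both $W$ and $W'$ obey (7), however they are correlated. For large $m$, the map $\mathcal K_s:C^m[-1,1]\to L^{12}$ is thus bounded, and (13) holds for smooth even $\chi$.

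Applying the Burkholder inequality to Eq. (6) shows that increments in $s$ gain a factor $|s-s'|^{1/2}$. The choice $\chi=0$ for $|p|\le1/2$ and $\chi=1$ for $p^2\ge1/2$ proves the last bound.

Now let $f$ be smooth on a small scale $\varrho=2^{-j}$ and supported in $|p|\le\varrho$, and let it be constant for $|p|\le\varrho/4$. Then $\bar\partial\tilde f$ can be supported where $|p|\asymp\varrho$. There, by (7),
$$\big\|\,|W'|\,|W^{-1}|\,\big\|_{3/2}\le C(\varrho|\operatorname{Im}p|)^{-7/8}.$$
The factors from $\bar\partial$, the matrices, the kernel and the area multiply to $\varrho^{-1}\varrho^{-7/4}\varrho\,\varrho^2=\varrho^{1/4}$. Increments in $s$ again gain $|s-s'|^{1/2}$, since $|z|\asymp1$ there.

Let $\chi_n$ be an even cutoff equal to $1$ for $|p|\le2^{-n-1}$ and to $0$ for $|p|\ge2^{-n}$. By (13),
$$a_s(0)-1=\mathcal K_s[(1-\chi_n)(a-1)-\chi_n].$$
A dyadic partition of unity proves the first two bounds. ∎

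Entire loops are dense in $\mathcal G$: smooth $a$ near zero, approximate $a_pa^{-1}$ by polynomials, and integrate. By (11), (12) and scaling, $a_s(0)$, $R_s(a)$ and $\beta^a$ extend continuously to all $a\in\mathcal G$.

Equations (11) and (12) persist in the limit, as does (13) for $\chi$ vanishing near zero. So does the Markov property, with $a_s(z)$ defined by (8) for real $z\ne0$. For $s>0$ the coefficients $a^{(j)}$ also converge, because they are given by $\mathcal K_s[\chi a]$ with an extra factor $z^{-j}$ and $\chi=1$ near $\pm\sqrt s$. Hence Eq. (10) persists too.

The central quantity is the mean rotation $G(a)=E\,R_1(a)$. For loops $f$ and constants $c,c'\in SU(2)$,
$$\begin{gathered}|G(fa)-G(a)|+|G(af^{-1})-G(a)|\le C\delta(f),\\ G(c'ac^{-1})=\operatorname{Ad}c'\;G(a)\operatorname{Ad}c^{-1}.\end{gathered}\tag{14}$$
For $0<\tau\le1$ define
$$h_{[\tau]}(z)=h\big(\operatorname{sgn}z\sqrt{1-\tau+\tau z^2}\big),\qquad\omega_\tau=(W_{1-\tau})_{[\tau]}.$$
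With $\omega'_\tau$ built from $\beta^a$, the Markov property reads
$$E[R_1(a)\mid\mathcal F_{1-\tau}]=G(\omega'_\tau\,a_{[\tau]}\,\omega_\tau^{-1}).\tag{15}$$

We write $X\prec\varrho$ if $\|X\|_r\le C_r\varrho$ for every finite $r$. A random loop is *tame* if $[h]_j\prec1$ uniformly in $j$. Constants may depend on these tameness bounds, but not on $j$ or on scale parameters.

A *standard pair* is $(\omega_\tau,\omega'_\tau)$ built from two arbitrarily coupled Brownian motions. By the last bound in (7) and Cauchy's estimates in sectors, standard loops are tame for every $m$, uniformly in $\tau$. In particular their laws are tight in $\mathcal G$.

## III. Integrable turbulence: the asymptotic state.

Put $Q=\operatorname{Re}q\,\mathbf i+\operatorname{Im}q\,\mathbf j$. Let $\mathbf n=\mathbf k+Q/\lambda+\dots$ be the formal solution of
$$\mathbf n_x=[\lambda\mathbf k+Q,\mathbf n],\qquad\mathbf n^2=-1 .$$
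Its coefficients $\mathbf n_j$ are differential polynomials in $q,\bar q$. The NLS hierarchy is the compatibility condition of the equations $\partial_j\Phi=(\lambda^j\mathbf n)_+\Phi$, where $+$ denotes the polynomial part. The flow $\partial_0$ rotates the phase, $\partial_1=\partial_x$, and $\partial_t=-2\partial_2$.

Normalize $\det\Phi=1$ and $\mathbf n\Phi=\Phi\mathbf k$, and let $\psi_\pm$ be the sums of the entries in the two columns of $\Phi$. Direct calculation gives
$$B=\psi_+\psi_-=\frac{\mathbf n_{11}-\mathbf n_{22}+\mathbf n_{21}-\mathbf n_{12}}{2i},\qquad\Theta_j=\frac1{2i}\partial_j\log\frac{\psi_+}{\psi_-}=\frac{(\lambda^jB)_+}{B}.\tag{16}$$
The identities $\partial_i\Theta_j=\partial_j\Theta_i$ are the conservation laws. For a finite-gap gas, the series in (4) is $\Omega_j^{(N)}=E\Theta_j$. The flows are constant vector fields spanning the torus, so $\Theta_j=\Omega^{(N)}_j+\partial_j\varphi$ for a series $\varphi$ with smooth coefficients on the torus.

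Condition (4) holds, for example, for the branch points $\pm il/N$, $1\le l\le N$, with $N$ even. Indeed, $\operatorname{Im}\Omega^{(N)}_j$ is the single-valued harmonic function on the spectral curve that has the prescribed poles and is odd under the exchange of sheets [5, 11]. By symmetry, in the first quadrant it vanishes on the real axis and obeys Dirichlet and Neumann conditions on alternate intervals between branch points. The maximum principle bounds it near $[0,i]$, and Beurling's estimate shows that it tends to zero on $[0,i]$. Hence it tends to $\operatorname{Im}\Omega_j$.

**The limit field.** Take $s=1$, so that $z=\lambda$, and define
$$a=\exp\Big(\mathbf k\sum t_j\Omega_j(p)\Big),\qquad Q(t_0,t_1,\dots)=[\beta^a_1,\mathbf k].\tag{17}$$
For $\Phi=W'_1a=a_1(\lambda)W_1$, the matrix $\partial_j\Phi\,\Phi^{-1}$ is entire. It equals $\lambda^j\mathbf n+O(\lambda^{-1})$ with $\mathbf n=W'_1\mathbf kW_1'^{-1}$. Thus (17) is a smooth solution of the hierarchy, and in particular of Eq. (1).

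By Lemma 1 this solution is stationary under all flows. Its value at a point is complex Gaussian with $E|q|^2=1$, in agreement with the Rayleigh law of [1]. Moreover $\Theta_j=\Omega_j+\partial_j\varphi$, where the coefficients of $\varphi$ are polynomials in those of $W'_1$. They are stationary and have all moments.

**Convergence.** We now prove the first part of the Theorem. That torus averages reduce to determinants is an idea of Nakayashiki and Smirnov [12]; see also [13]. We need only an elementary version.

Since $(\lambda^jB)_+$ is monic of degree $j$,
$$\det[\Theta_{j-1}(\lambda_i)]_{i,j=1}^n=\frac{\det[\lambda_i^{j-1}]}{\prod_i B(\lambda_i)}.$$
Every minor of $\partial_j\varphi(\lambda_i)$ is a divergence and has zero mean. Hence
$$E\prod_{i=1}^nB(\lambda_i)^{-1}=\frac{\det[E\Theta_{j-1}(\lambda_i)]}{\det[\lambda_i^{j-1}]},\tag{18}$$
both for finite-gap gases and for the field (17).

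We claim that every differential polynomial is a linear combination of derivatives $\partial_jP$ and of coefficients of the products $\prod_{i\le n}(B(\lambda_i)^{-1}-1)$, $n\ge0$. Give $\partial_x^lq$ and $\partial_x^l\bar q$ the weight $l+1$. At fixed weight the degree is bounded, so it suffices to match terms of lowest degree.

Represent terms of degree $n$ by their symbols. These are polynomials symmetric in the variables $k$ (for $\partial_x/2i$ acting on $q$), and separately in $k'$ (for $-\partial_x/2i$ acting on $\bar q$).

- The flow $\partial_0$ removes the terms with unequal numbers of $q$ and $\bar q$.
- The linear part of $\partial_j$ multiplies a symbol by $2i(\sum k^j-\sum k'^j)$. Modulo these multiples, the symbols form the ring generated by the power sums $\sum k^j$.
- The linear part of $B-1$ is proportional to $q/(\lambda-k)+\bar q/(\lambda-k')$. So the lowest terms of the products span the polynomials symmetric in all $n$ variables $(k,k')$.

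The last set maps onto the ring in the second item, which proves the claim.

By (4) and (18), the mean of every differential polynomial converges to its value for the field (17). The gases are therefore tight in $C^\infty(\mathbb R)$, and every limit is stationary with these same local moments.

By (7) on the circle $|\lambda|=2$, the field (17) satisfies $\|\mathbf n_j\|_r\le C_r2^j$. For even $r$ this is a statement about local moments, so it holds for every limit. The series $\mathbf n(\lambda)$ then converges for $|\lambda|>2$. For real $\lambda$ it is a unit vector, so its mixed moments determine its law at $x=0$.

Finally, $\mathbf n_x=[\lambda\mathbf k+\mathbf n_1,\mathbf n]$ is a locally Lipschitz ordinary differential equation in the space of continuous functions on $|\lambda|=3$. So the law of $q(\cdot)$ is determined. Uniform integrability gives the convergence of correlation functions.

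**The correlation function.** The substitution $W(p)\to\mathbf iW(-p)\mathbf i^{-1}$ preserves the law of $W$, commutes with translations, and sends $q$ to $\bar q$. Hence $g$ is real. The Itô isometry, symmetry about the axis $\mathbf k$, and scaling give
$$g(x)=\int_0^1\gamma(\sqrt s\,x)\,ds,\qquad\gamma(x)=G_{11}(e^{\mathbf kpx}).\tag{19}$$

## IV. The quasi-condensate: decay of the correlations.

At large $x$ the rotation $R_s$ oscillates rapidly, and the Brownian motions $\beta$ and $\beta^a$ are nearly independent. We compute $G$ as if they were independent and control the error scale by scale. This picture was suggested by the analysis of noise sensitivity in percolation [14], but no result from there is used.

Let $\mathcal D_y$ be the set of loops
$$D(p)=\exp\{\mathbf k\operatorname{sgn}p\,[\theta+y\phi_\rho(p^2)]\},\qquad\phi_\rho(u)=\tfrac2\rho\big(\sqrt{1-\rho+\rho u}-1\big),\tag{20}$$
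with $\theta\in\mathbb R$, $0\le\rho\le1$ and $\phi_0=u-1$. The loop $e^{\mathbf kpx}$ has $(\theta,y,\rho)=(x,x/2,1)$, and $D_{[\tau]}$ has parameters $(\theta,\tau y,\tau\rho)$. More generally, the substitution $p^2\to s+\tau p^2$ with $s+\tau\le1$ maps $\mathcal D_y$ into classes $\mathcal D_{y'}$ with $y'\ge\tau y$.

Put $\Gamma_D(h,h')=G(h'Dh^{-1})$. Let $\mathcal E(y)\le1$ be the supremum of $\|\Gamma_D(\omega,\omega')\|_4$ over $D\in\mathcal D_y$ and standard pairs. By (15) it is nonincreasing. Fix $0<\alpha<1/2$ and define
$$\epsilon(y)=\sup_{y'>0}\min\{1,y'/y\}^\alpha\,\mathcal E(y').\tag{21}$$
Then $\epsilon$ is nonincreasing, and $\mathcal E(\tau y)\le\epsilon(\tau y)\le\tau^{-\alpha}\epsilon(y)$ for $\tau\le1$.

**Lemma 3.** *For $D\in\mathcal D_y$ and all loops $h,h',f$,*
$$\begin{gathered}|\Gamma_D(h,h')|\le C\epsilon(y)([h]_0+[h']_0),\\ |\Gamma_D(fh,h')-\Gamma_D(h,h')|\le C\epsilon(y)\,\delta(f)([h]_0+[h']_0).\end{gathered}\tag{22}$$
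*The same holds in the second argument.*

*Proof.* By (11),
$$\Gamma_D(h,h')=E\big[R_1(h';\beta^D)\,R_1(D;\beta)\,R_1(h;\beta)^{-1}\big].$$
This pairs $R_1(D)$ with the adapted tensor $\Xi_s=R_s(h';\beta^D)\otimes R_s(h;\beta)^{-1}$ at $s=1$. Write
$$\Xi_1=\Xi_{1/2}+\sum_\tau(\Xi_{1-\tau}-\Xi_{1-2\tau}),\qquad\tau=\tfrac14,\tfrac18,\dots$$
In each term replace $R_1(D)$ by its conditional mean given $\mathcal F_{1-\tau}$. By (15), the $L^4$ norm of this mean is at most $\tau^{-\alpha}\epsilon(y)$. By (12), the $L^{4/3}$ norm of the increment of $\Xi$ is at most $C\tau^{1/2}([h]_0+[h']_0)$. The series converges since $\alpha<1/2$.

For the second bound, $\Xi_s$ has the extra factor $R_s(f;\beta^h)^{-1}-1$. Use (12) and Hölder's inequality with $\frac23+\frac1{12}=\frac34$. ∎

We use three terms for a matrix function $\Gamma$ on $\mathcal G^2$.

- It is *covariant* if $\Gamma(ch,c'h')=\operatorname{Ad}c'\,\Gamma(h,h')\operatorname{Ad}c^{-1}$ for constants $c,c'$.
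- It has *size* $S$ if $\Gamma(h,h')\prec S$ for tame arguments.
- It has *slope* $L$ if changing tame arguments by $[\,\cdot\,]_j\prec\varrho$, uniformly in $j$, changes $\Gamma$ by $\prec\varrho L$.

Thus $\Gamma_D$ is covariant, with size and slope $\epsilon(y)$. The independent evolution is
$$(P_\sigma\Gamma)(h,h')=E\,\Gamma(\omega_\sigma h_{[\sigma]},\omega'_\sigma h'_{[\sigma]}),\qquad\omega_\sigma,\ \omega'_\sigma\text{ independent}.$$
It satisfies $P_\sigma P_\tau=P_{\sigma\tau}$ and preserves covariance, size and slope. Let $u_\sigma$ be the restriction of $P_\sigma\Gamma$ to loops that are constant on each half-axis. It is a function of $(b_+,b_-,b'_+,b'_-)\in SU(2)^4$.

**Lemma 4.** *If $\Gamma$ is covariant with size $S$ and slope $L\ge S$, then $P_\sigma\Gamma$ has size $\sqrt{\sigma SL}$. As $\sigma\to0$, the functions $\sigma^{-1/2}u_\sigma$ converge uniformly to a covariant function that is linear in each of the four quaternions.*

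*Proof.* Let $\sigma\le1/2$. For tame $h$, the loop $h_{[\sigma]}$ differs from the constants $h(\pm1)$ by $\prec\sigma$. So $P_\sigma\Gamma(h,h')$ differs from $u_\sigma(h(\pm1),h'(\pm1))$ by $\prec\sigma L$.

By Eq. (6), the matrices $\omega_\tau(\pm1)$ are Brownian motions on $SU(2)$, driven by opposite noises for the time $\log(1/\tau)$. Hence, for $1/2\le\tau\le1$,
$$u_{\tau\sigma}=\tau^{\mathcal L}u_\sigma+O(\sigma L),\qquad\mathcal L=\tfrac14(\mathbf S_+-\mathbf S_-)^2+\tfrac14(\mathbf S'_+-\mathbf S'_-)^2,$$
where the $\mathbf S$ are the spin operators of left multiplication.

Covariance means that the total spin of each pair is $1$. On the component with spins $(j_+,j_-)$, the first term of $\mathcal L$ therefore equals
$$\tfrac12\big[j_+(j_++1)+j_-(j_-+1)-1\big],\qquad|j_+-j_-|\le1\le j_++j_- .\tag{23}$$
The least value is $1/4$, at $(\frac12,\frac12)$, and the next is $1/2$.

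Let $\Pi$ project on the component where all four spins are $\frac12$. The eigenvalues grow quadratically and the dimensions polynomially. Peter–Weyl summation thus gives $\tau^{\mathcal L}=\tau^{1/2}\Pi+O(\tau^{3/4})$ in the uniform norm on covariant functions.

Iterating from $\sigma_0\le1/2$ down to $\sigma\le\sigma_0$, we get
$$\sigma^{-1/2}u_\sigma=\sigma_0^{-1/2}\Pi u_{\sigma_0}+O(\sigma^{1/4}\sigma_0^{-3/4}S)+O(\sigma_0^{1/2}L).$$
Letting $\sigma\to0$ and then $\sigma_0\to0$ proves convergence. The choice $\sigma_0=S/2L$ proves the size bound, which is trivial for $\sigma>\sigma_0$. ∎

The next two statements are proved in Appendices A and B.

**Lemma 5.** *$\epsilon(y)\to0$ as $y\to\infty$.*

**Lemma 6.** *There is $\vartheta>0$, independent of $\alpha$, such that $\Gamma_D-P_\sigma\Gamma_{D_{[\sigma]}}$ has size $\epsilon(y)^{1+2\vartheta}$ for all $D\in\mathcal D_y$ and $1/4\le\sigma\le1/2$.*

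**Iteration over scales.** The difference in Lemma 6 is covariant and has slope $\epsilon(y)$. Given $\tau_0\le1/2$, pass from $1$ to $\tau_0$ by one step of ratio in $[1/4,1/2]$, followed by steps of ratio $1/2$. Telescoping and Lemma 4 give, for tame arguments,
$$\Gamma_D-P_{\tau_0}\Gamma_{D_{[\tau_0]}}\prec\sum_\tau\tau^{1/2}\epsilon(\tau y)^{1+\vartheta},\tag{24}$$
where $\tau>\tau_0$ runs over the scales of this chain.

Take $\tau_0=y_0/y$ and apply Lemma 4 to the subtracted term. For $y\ge y_0$ we obtain
$$\mathcal E(y)\le C(y_0/y)^{1/2}\epsilon(y_0)+C\epsilon(y_0)^{1+\vartheta},$$
the case $y\le2y_0$ being trivial. Therefore
$$\epsilon(\Lambda y_0)\le C\Lambda^{-\alpha}\epsilon(y_0)+C\epsilon(y_0)^{1+\vartheta},$$
with $C$ independent of $\Lambda\ge1$.

Fix a large $\Lambda$. By Lemma 5, the last term is smaller than the first for all large $y_0$. Iteration gives $\epsilon(y)=O(y^{-\alpha'})$ for every $\alpha'<\alpha$. We choose $\alpha$ so close to $1/2$ that
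$$\epsilon(y)^{1+\vartheta}\le Cy^{-1/2-\vartheta'}\quad\text{for some }\vartheta'>0 .\tag{25}$$

**Existence of the limit.** Now let $D=e^{\mathbf kpx}$, $y=x/2\to\infty$ and $\tau_0=M/y$, with $M$ fixed. By (25), the right side of (24) is $O(y^{-1/2}M^{-\vartheta'})$.

The loop $D_{[\tau_0]}$ is the piecewise constant loop $e^{\pm\mathbf kx}$ times the loop (20) with parameters $(0,M,\tau_0)$. Absorb the first factor into $h'$. In the second, replace $\rho=\tau_0$ by $\rho=0$. By (14) and (22), this changes $\Gamma$ by a function of size $C_M\tau_0$ and bounded slope. By Lemma 4 its contribution is $o(\tau_0^{1/2})$. A further application of Lemma 4 gives
$$y^{1/2}G(e^{\mathbf kpx})=U_M(e^{\mathbf kx},e^{-\mathbf kx})+o(1)+O(M^{-\vartheta'}).$$

Here $U_M(b'_+,b'_-)$ is bilinear and covariant. Each of its columns is therefore the imaginary part of $b'_+\,e\,(b'_-)^{-1}$ for a constant quaternion $e$. The $\mathbf i$ component of $e^{\mathbf kx}e\,e^{\mathbf kx}$ does not depend on $x$. Letting $x\to\infty$ and then $M\to\infty$, we find
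$$\gamma(x)=(A_0+o(1))\,|x|^{-1/2}.\tag{26}$$

By (11), the operators $\mathcal U_xf=R_1(a)^{-1}f(\beta^a)$, with $a=e^{\mathbf kpx}$, form an orthogonal group on $L^2(\mathcal F_1;\mathbb R^3)$. Hence
$$\gamma(x)=\langle\mathcal U_x\mathbf i,\mathbf i\rangle=\int e^{ikx}\nu(dk)$$
for an even probability measure $\nu$. By (26) and dominated convergence, the rescaled measures $\kappa^{-1/2}\nu(\kappa\,\cdot)$ converge as distributions to $A_0(2\pi|k|)^{-1/2}dk$. As they are positive,
$$\nu([0,\kappa])=(A_0+o(1))\sqrt{2\kappa/\pi},\qquad\kappa\to0 .\tag{27}$$

**Positivity of the constant.** We use an almost conserved quantity, in the manner of Mazur [15]. Let $0<z<1$ and $p=\sqrt{1+z^2}$. Put $Y=W_1(p)\,\mathbf i\,W_1(-p)^{-1}$, and let $f$ be its imaginary part, so that $|f|\le1$. By Eq. (6), the mean of $f$ decays in $s$ at the rate $1/[4(p^2-s)]$. Thus
$$\langle f,\mathbf i\rangle=(z/p)^{1/2}.$$
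Since $e^{-\mathbf kpx}\,\mathbf i\,e^{-\mathbf kpx}=\mathbf i$, Eq. (8) shows that translation sends $Y$ to $a_1(z)\,Y\,a_1(-z)^{-1}$.

Put $\varrho=\frac12(1+|x|)^{-1/2}$. On the circle $|\zeta|=\varrho$ the factor $\exp(\pm\mathbf kx\sqrt{1+\zeta^2})$ is bounded. So (7) and (8) give $\|(1+\zeta^2/\varrho^2)\,a_1(\zeta)\|_2\le C$ there. Cauchy's formula yields $\|a_1(\pm z)-a_1(0)\|_2\le Cz/\varrho$, a bound that is trivial for $z>\varrho/2$. Consequently
$$\|\mathcal U_xf-f\|_2\le Cz(1+|x|)^{1/2}.$$

Averaging over $|x|\le2/\kappa$ shows that the spectral component of $f$ in $|k|\ge\kappa$ has norm at most $Cz\kappa^{-1/2}$ for $\kappa\le1$. Splitting the spectrum at the points $\kappa=2^jz^2\le1$, we get
$$(z/p)^{1/2}\le\nu(|k|\le z^2)^{1/2}+C\sum_j2^{-j/2}\nu(|k|\le2^{j+1}z^2)^{1/2}+Cz .$$
If $A_0=0$, then (27) makes the right side $o(z^{1/2})$ as $z\to0$, a contradiction. Hence $A_0>0$.

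**The spectrum.** Equations (19) and (26) give the first law in (5), with $A=4A_0/3$. By (19), the spectral measure of $q$ is the law of $\sqrt s\,K$, with $s$ uniform on $[0,1]$ and $K$ independent with law $\nu$. By (27), $\nu$ has no atom at zero. So the spectral measure has the density
$$I(k)=2|k|\int_{|k|}^\infty K^{-2}\,\nu(dK).$$
Integration by parts with (27) gives the second law in (5). The Theorem is proved.

## V. Conclusions.

The soliton condensate has no long-range order, yet its correlation function is not even square integrable. Its modes $|k|\le\kappa$ carry the wave action $(A+o(1))\sqrt{8\kappa/\pi}$. This establishes the quasi-condensate of [1] in this state and fixes its exponent.

The exponent has a simple origin. The two sides of the spectral cut are driven by opposite noises, and their slowest vector mode (23) decays with the power $1/4$. Each of the two points in $g(x)$ contributes one such factor.

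The measured exponent $0.474$ is close to $1/2$. The fit $g\propto(|x|+82.7)^{-1}$ of [1] has logarithmic slope $-0.55$ at $|x|=100$, the lower end of its range. We expect the steeper decay beyond that point, and the exponent $0.659$, to reflect the finite duration and size of the simulations, but we have not proved this. The value of $A$, and the range in which (5) is visible at finite time, remain to be found.

## Appendix A: Asymptotic independence.

We prove Lemma 5. Let $T_y$ be the measure-preserving flow $\beta\mapsto\beta^a$ with $a=e^{\mathbf kyp|p|}$.

**Step 1.** For a loop $b$ put
$$\ell(b)=\min_{|e|=1,\ e'\in\mathbb R^3}\int_0^1E|R_s(b)e-e'|^2ds .$$
This function is continuous on $\mathcal G$. We show that it vanishes only if $b$ is constant on $0<|p|<1$.

Suppose that $R_se=e'$ on $(0,1)$. The martingale part of $dR_s\,e$ is $[[d\beta',\eta],e']$, so $\eta=0$ and $b^{(1)}=0$. The martingale part of Eq. (10) with $j=1$ then shows that $b^{(2)}$ is a scalar multiple of $b^{(0)}$. For $j=0$ the equation reads $db^{(0)}=b^{(2)}ds$, and $\det b^{(0)}=1$ forces $b^{(2)}=0$.

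So $b_s(0)=c$ is constant, and it is nonrandom by Blumenthal's law. Then $W'=cWc^{-1}$, and the trace of (13) gives
$$4=\operatorname{tr}c^{-1}b(\sqrt s)+\operatorname{tr}c^{-1}b(-\sqrt s).$$
Hence $b(\pm\sqrt s)=c$.

**Step 2.** The flow $T_y$ is ergodic. Let $F=EF+\int f_s\cdot d\beta_s$ be invariant and square integrable. Then $f_s\circ T_y=R_sf_s$ for almost every $s$. If $F$ is not constant, choose a Lebesgue point $s_0>0$ of $s\mapsto f_s\in L^2$ with $v=f_{s_0}\ne0$. As $\tau\to0$,
$$\frac1\tau\int_{s_0}^{s_0+\tau}E|R_sv-v\circ T_y|^2ds\to0\quad\text{uniformly in }y.$$

By the Markov property, the left side is at least $E[|v|^2\ell(b)]$, where $b=\omega'D\omega^{-1}$. Here $(\omega,\omega')$ is a standard pair and $D$ has parameters $(\theta,\tau y,0)$ for some $\theta$.

Take $y=M/\tau$ with $M$ fixed. The laws of $b$ are tight, and
$$|\partial_zb(1)|\ge2M-|\partial_z\omega(1)|-|\partial_z\omega'(1)|.$$
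For large $M$, the loop $b$ lies with probability arbitrarily close to one in a fixed compact set of nonconstant loops. By Step 1, $E[|v|^2\ell(b)]$ stays bounded away from zero, a contradiction.

**Step 3.** Brownian scaling conjugates $T_y$ to $T_{cy}$ for every $c>0$. The maximal spectral type of the flow is therefore quasi-invariant under dilations, and so it is absolutely continuous away from zero. Step 2 and the Riemann–Lebesgue lemma show that $T_y$ is mixing.

**Step 4.** Fix $h,h'$ and let $D\in\mathcal D_y$ have $\rho=0$. Up to a piecewise constant factor, which we absorb into $h$, this loop is $e^{\mathbf kyp|p|}$. By mixing, the pair $(\beta,\beta^{h'Dh^{-1}})$ converges in law to an independent pair as $y\to\infty$.

By (14), the functions $\Gamma_D$ are bounded and equicontinuous. So (15) gives, for each fixed $\tau\le1/2$,
$$\Gamma_D(h,h')-P_\tau\Gamma_{D_{[\tau]}}(h,h')\to0 .$$
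The subtracted term depends only on the loops on $1/2\le|p|\le1$, and it is $O(\tau^{1/2})$ by Lemma 4. Hence $\Gamma_D\to0$, uniformly on compact sets and thus uniformly in $\theta$. By tightness of standard loops, the supremum defining $\mathcal E(y)$, restricted to $\rho=0$, tends to zero.

For general $\rho$, apply (15) with $\tau=y_1/y$. This replaces $y$ by $y_1$ and makes $\rho\le y_1/y$. Let $y\to\infty$, using (14), and then let $y_1\to\infty$. We obtain $\mathcal E(y)\to0$, and therefore $\epsilon(y)\to0$. ∎

## Appendix B: The error of one step.

We prove Lemma 6. Write $\epsilon=\epsilon(y)\le1$. Condition on the tame loops $h,h'$, and put $a=h'Dh^{-1}$ and $\beta'=\beta^a$. Let
$$F(\beta,\beta')=\Gamma_{D_{[\sigma]}}(\omega_\sigma h_{[\sigma]},\omega'_\sigma h'_{[\sigma]}).$$
By (15), we must compare the mean of $F$ for this pair with its mean for an independent pair. Lemma 3 gives $F\prec\epsilon$ for any coupling. Together with the Markov property it also gives
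$$E[R_{s+\tau}(a)\mid\mathcal F_s]\prec\tau^{-1/2}\epsilon,\qquad s+\tau\le1 .\tag{B1}$$

Divide $[0,1-\sigma]$ into $n$ equal intervals, and let $\xi_i,\xi'_i\in\mathbb R^3$ be the normalized increments of $\beta,\beta'$. Replace each increment $\xi$ by $\sqrt{1-n^{-2}}\,\xi+n^{-1}\zeta$, with new independent standard Gaussian vectors $\zeta$. Fill the intervals with new independent Brownian bridges. This defines Brownian motions $\tilde\beta,\tilde\beta'$.

**The new pair is nearly independent.** Let $|\psi|\le1$ be a function of the new increments on one interval. Averaging over $\zeta,\zeta'$ gives a function of $(\xi,\xi')$ whose derivatives of order $l$ are $O(n^l)$. Rescale the interval to $[0,1]$, and let $w$ solve the backward heat equation on $\mathbb R^6$ with this terminal value.

By Itô's formula, the conditional mean of $\psi$ given the past differs from its standard Gaussian mean by the conditional mean of
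$$\int_0^1\sum_{b,c}R_{bc}\,\partial_{\xi'_b}\partial_{\xi_c}w\;ds .$$
Replace the second derivatives at the moment $s$ by their values at $\max(s-\epsilon,0)$. The error is $O(n^4\epsilon^{1/2})$. By (B1), the remaining term is $\prec n^{5/2}\epsilon^{1/2}$.

These bounds do not depend on $\psi$. Summing over the intervals, the law of $(\tilde\beta,\tilde\beta')$ is within total variation distance $\prec n^5\epsilon^{1/2}$ of the product law. By the Cauchy–Schwarz inequality, the two means of $F$ differ by $\prec\epsilon\,n^{5/2}\epsilon^{1/4}$.

**The new pair is close to the old one.** For real $0<|z|\le1$, the ordered product of the exponentials of the increments in Eq. (6) approximates $\omega_\sigma(z)$ in $L^2$ within $Cn^{-1/2}|z|^{-C}$. This is the usual strong error estimate. Its Gronwall factor is a power of $|z|$, because $\int ds/(p^2-s)=O(\log(2/|z|))$.

The products for $\beta$ and $\tilde\beta$ consist of unitary factors, so they differ by at most $Cn^{-1/2}|z|^{-1}$ in $L^2$. Interpolating with the bounds on higher derivatives of standard loops gives, for an absolute constant $c>0$,
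$$\big\|[\tilde\omega_\sigma\omega_\sigma^{-1}-1]_j\big\|_2\le C\min\{1,2^{Cj}n^{-1/2}\}^{c}.$$
Summing over $j$ gives $\|\delta(\tilde\omega_\sigma\omega_\sigma^{-1})\|_2\le Cn^{-c'}$ with an absolute $c'>0$. The same holds for the primed loops. By the second bound in (22), the means of $F(\beta,\beta')$ and $F(\tilde\beta,\tilde\beta')$ differ by $\prec\epsilon\,n^{-c'}$.

The choice $n=\lceil\epsilon^{-1/20}\rceil$ proves the lemma with $2\vartheta=\min\{1/8,\,c'/20\}$. ∎
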